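\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\id}{id}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\title{Deformations of Smooth Toric Surfaces:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ilten's theorem, which computes $T_Y^1$ for a smooth, complete toric variety $Y$ and, for surfaces, realizes a basis by one-parameter families attached to Minkowski decompositions. The space $T_Y^1$ is obtained by labeling the edges of a graph with vectors. Each family is obtained as the $\proj$ of a ring with an explicit basis, and its Kodaira-Spencer class is read off from the labels.
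\end{abstract}

\noindent Keywords: Toric varieties, deformation theory, lattice polygons
\medskip

\noindent MSC: Primary 14D15; Secondary 14M25.

\section*{Introduction}
The first-order deformations of a smooth, complete toric variety $Y$ were determined by Ilten in \cite{ilten}. He expressed each graded piece of $T_Y^1=H^1(Y,\T_Y)$ through the connected components of certain graphs. For surfaces he proved unobstructedness and the equivalence of rigidity with the Fano property, and he built one-parameter families from Minkowski decompositions whose Kodaira-Spencer classes give a basis of $T_Y^1$. Such families have since been constructed in all dimensions, by Ilten and Vollmert with divisorial fans \cite{iv}, and by Mavlyutov \cite{mav09} and Laface and Melo \cite{lm} with Cox coordinates on a larger toric variety. The known proof of the formula for $T_Y^1$, of which \cite[Section 3]{it} gives a concise version, combines the generalized Euler sequence, the vanishing of the higher cohomology of $\CO_Y$, and the topological description of the cohomology of toric divisors.

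Our aim is to prove these results of \cite{ilten}, in their original generality, without that machinery. In section \ref{sec:T1} we regard a \v{C}ech cocycle of vector fields as a labeling of the edges of a graph. Its class is determined by how the labels change at the vertices. This gives the formula in every dimension (theorem \ref{thm:t1}), together with coordinates on $T_Y^1$ that can be read off from any cocycle. We have not found this argument in the literature.

In section \ref{sec:homdefs} we obtain each of Ilten's families from a single graded ring. An explicit basis shows at once that the family is flat with special fiber $Y$ (theorem \ref{thm:family}), so there is no gluing to verify and no ideal to compute. The family is also projective by construction. Its Kodaira-Spencer class comes from the congruence $(1-t/y)^k\equiv 1-kt/y \bmod t^2$, and in our coordinates Ilten's distinguished families become the standard basis vectors (corollary \ref{cor:basis}).

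Several ingredients are borrowed. The description of homogeneous vector fields is Klyachko's \cite{klyachko}, and the cocycles at the end of the proof of theorem \ref{thm:t1} are those of \cite{iv,lm}. The use of Minkowski decompositions goes back to Altmann \cite{altmann}. Deforming a projective toric variety through its affine cone is the method of \cite{mutations,petracci}. Our ring is a concrete form of the construction of \cite[Section 2]{iv} for this cone, written with convex functions as in \cite{is}, and admissibility enters through the same rounding identity as in \cite{iv,mav09}. The changes of coordinates between our charts are of the kind used in Mavlyutov's regluing construction \cite{mav04}.

We work over $\CC$ and use basic toric geometry as in \cite{fulton,cls}. Let $N$ and $M$ be dual lattices of rank $n$, and let $Y=\tv(\Sigma)$ for a smooth, complete fan $\Sigma$ in $N_\RR$. Its rays are $\rho_1,\ldots,\rho_l$, with primitive generators $\nu_i$ and invariant divisors $D_i$. For $R\in M$, the part of $T_Y^1$ of degree $-R$ is written $T_Y^1(-R)$, and $\hgt(v)=\langle v,R\rangle$ is called the \emph{height} of $v\in N_\RR$. If $n=2$, the rays are numbered counterclockwise with indices modulo $l$, and $\sigma_i=\rho_i+\rho_{i+1}$. If in addition $R\neq0$, we arrange that the rays of positive height are $\rho_1,\ldots,\rho_{m+1}$.

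\section{Infinitesimal Deformations}\label{sec:T1}
Fix $R\in M$. We begin with a lemma on the rays of positive height, use it to compute $T_Y^1(-R)$, and then specialize to surfaces.

\subsection{The Graph of a Half-Space}
Let $\Gamma$ be the graph whose vertices are the indices $i$ with $\hgt(\nu_i)>0$, two being adjacent when their rays lie in a common cone of $\Sigma$. Let $\Gamma_i$ be the graph obtained by deleting the vertex $i$. We view $H^0(\Gamma_i,\CC)$ as the space of functions on the vertices of $\Gamma_i$ which are constant on connected components.

\begin{lemma}\label{lemma:graph}
The graph $\Gamma$ is connected or empty. Suppose that $\hgt(\nu_i)=1$, and let $f$ be a complex function on the neighbors of $i$ such that $f(j)=f(k)$ whenever $\rho_i,\rho_j,\rho_k$ lie in a common cone. Then $f$ extends uniquely to an element of $H^0(\Gamma_i,\CC)$.
\end{lemma}
\begin{proof}
For $v\in N_\RR$, let $S(v)$ be the set of vertices of $\Gamma$ whose rays belong to the smallest cone of $\Sigma$ containing $v$. The elements of $S(v)$ are pairwise adjacent, $S(v)\subset S(v')$ for $v'$ near $v$, and $S(v)\neq\emptyset$ if $\hgt(v)>0$. Hence the component of $\Gamma$ containing $S(v)$ is locally constant, and so constant, on the half-space $\hgt>0$. As $S(\nu_j)=\{j\}$, this proves the first claim. It follows that every component of $\Gamma_i$ contains a neighbor of $i$, which gives uniqueness.

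For existence, we must show that $f(j)=f(k)$ if the neighbors $j,k$ are joined by a path in $\Gamma_i$. Draw this path as a polygonal path $\gamma$ through the corresponding ray generators. Choose $c>0$ so large that $i\in S(v+c\nu_i)$ for all $v\in\gamma$. Then $S(v+c\nu_i)\neq\{i\}$. Indeed, otherwise $v+c\nu_i=b\nu_i+v'$, where $v'$ is a nonnegative combination of the other generators of a cone containing $\rho_i$ and $\hgt(v')\leq 0$. Taking heights gives $b>c$. Thus $v=(b-c)\nu_i+v'$ has $i\in S(v)$, which is false on $\gamma$.

By hypothesis, $f$ takes a single value on the nonempty set $S(v+c\nu_i)\setminus\{i\}$. This value is locally constant in $v\in\gamma$, and at the two ends it is $f(j)$ and $f(k)$.
\end{proof}

\subsection{Cocycles as Edge Labels}
The vector fields of degree $-R$ on the torus are
\[
\partial_\xi:\chi^w\mapsto\langle\xi,w\rangle\chi^{w-R},\qquad \xi\in N_\CC.
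\]
Such a field is regular on $\tv(\rho_i)$ exactly when $\langle\xi,w\rangle=0$ for all $w\in M$ with $0\leq\langle\nu_i,w\rangle<\hgt(\nu_i)$, that is, when $\xi$ lies in
\[
E_i=\begin{cases}
N_\CC&\text{if }\hgt(\nu_i)\leq0,\\
\CC\nu_i&\text{if }\hgt(\nu_i)=1,\\
0&\text{if }\hgt(\nu_i)\geq2.
\end{cases}
\]
Since regularity can be tested in codimension one, $\partial_\xi$ is regular on $\tv(\sigma)$ exactly when $\xi\in E_i$ for all $\rho_i\subset\sigma$.

Call a collection $\xi=(\xi_\sigma)$ of vectors in $N_\CC$, indexed by the maximal cones, a \emph{system} if $\xi_\tau-\xi_\sigma\in E_i$ whenever $\rho_i\subset\sigma\cap\tau$. A system defines a \v{C}ech cocycle $d_{\sigma,\tau}=\partial_{\xi_\tau-\xi_\sigma}$ for the cover by the $\tv(\sigma)$, and so a class $[\xi]\in T_Y^1(-R)$. Every cocycle $d$ of degree $-R$ arises in this way: fix $\sigma$ and define $\xi_\tau$ by $\partial_{\xi_\tau}=d_{\sigma,\tau}$. By the definition of a coboundary,
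\begin{equation}\label{eqn:zero}
[\xi]=0\iff\text{there is }\eta\in N_\CC\text{ with }\xi_\sigma-\eta\in E_i\text{ whenever }\rho_i\subset\sigma.
\end{equation}

\begin{thm}[{\cite[Proposition 1.4]{ilten}}]\label{thm:t1}
Let $Y$ be a smooth, complete toric variety. Then
\[
T_Y^1(-R)\cong\bigoplus_{\hgt(\nu_i)=1}H^0(\Gamma_i,\CC)/\{\text{constant functions}\}.
\]
In particular, $\dim T_Y^1(-R)=\sum_{\hgt(\nu_i)=1}\max\{0,\dim H^0(\Gamma_i,\CC)-1\}$.
\end{thm}
\begin{proof}
Let $\xi$ be a system. For an edge $ij$ of $\Gamma$ we have $E_i\cap E_j=0$. So $\xi_\sigma$ is the same for all $\sigma\supset\rho_i+\rho_j$, and we call it the \emph{label} $\xi_{ij}$ of the edge.

We claim that $[\xi]=0$ if and only if all labels are equal. If $\eta$ is as in \eqref{eqn:zero}, every label equals $\eta$. Conversely, if $\Gamma$ has an edge then every vertex lies on one, so a common label satisfies \eqref{eqn:zero}. If $\Gamma$ is a single vertex $i$, take $\eta=\xi_\tau$ for some $\tau\supset\rho_i$. If $\Gamma$ is empty, any $\eta$ will do.

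At a vertex of height at least two, all adjacent labels agree. At a vertex $i$ of height one, choose a maximal cone $\tau\supset\rho_i$ and write
\[
\xi_{ij}=\xi_\tau+f_i(j)\,\nu_i
\]
for the neighbors $j$ of $i$. By lemma \ref{lemma:graph}, $f_i$ extends uniquely to an element of $H^0(\Gamma_i,\CC)$. Modulo constants, it is independent of $\tau$. As $\Gamma$ is connected or empty, all $f_i$ are constant if and only if all labels are equal, that is, if and only if $[\xi]=0$. Thus $[\xi]\mapsto(f_i)$ is a well-defined injective linear map.

For surjectivity, let $\hgt(\nu_i)=1$ and $f\in H^0(\Gamma_i,\CC)$. Put $\xi_\sigma=f(j)\nu_i$ if $\sigma$ has a ray $\rho_j$ with $j\in\Gamma_i$, and $\xi_\sigma=0$ otherwise. This is a system, with $f_i=f$ modulo constants and $f_j=0$ for $j\neq i$.
\end{proof}

\begin{remark}
By lemma \ref{lemma:graph}, we may replace $\Gamma_i$ by its subgraph induced on the neighbors of $i$. This holds for every $n$; in \cite{ilten} it is shown for $n\leq3$.
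\end{remark}

\subsection{Surfaces and Rigidity}
From now on $n=2$. Only primitive $R$ can contribute to $T_Y^1$, since some $\nu_i$ must have height one. For such $R$, set
\[
J=\{\,i\mid \hgt(\nu_i)=1,\ \hgt(\nu_{i\pm1})>0\,\}=\{\,2\leq i\leq m\mid\hgt(\nu_i)=1\,\}.
\]

\begin{cor}\label{cor:coordinates}
There is an isomorphism $T_Y^1(-R)\to\CC^J$ sending $[\xi]$ to the tuple $(c_i)_{i\in J}$ defined by $\xi_{\sigma_i}-\xi_{\sigma_{i-1}}=c_i\nu_i$.
\end{cor}
\begin{proof}
The graph $\Gamma$ is the path $1,2,\ldots,m+1$. Deleting an end leaves at most one component. Deleting an interior vertex $i$ leaves two, and $c_i=f_i(i+1)-f_i(i-1)$.
\end{proof}

\begin{cor}[{\cite[Corollaries 1.5 and 1.8]{ilten}}]
Let $Y$ be a smooth, complete toric surface. Then $H^2(Y,\T_Y)=0$, so $Y$ is unobstructed. Moreover, $T_Y^1=0$ if and only if $Y$ is Fano.
\end{cor}
\begin{proof}
The invariant vector fields give an injection $\CO_Y^2\to\T_Y$ whose cokernel is supported on curves. Hence $H^2(Y,\T_Y)$ is a quotient of $H^2(Y,\CO_Y)^2$, which is zero because $Y$ is rational.

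Write $\nu_{i-1}+\nu_{i+1}=b_i\nu_i$, so that $D_i^2=-b_i$ and $-K_Y\cdot D_i=2-b_i$. We have $i\in J$ exactly when $\hgt(\nu_i)=1$ and $0<\hgt(\nu_{i-1})<b_i$. As $\nu_{i-1},\nu_i$ is a basis of $N$, summing over $R$ gives
\[
\dim T_Y^1=\sum_{i=1}^l\max\{0,b_i-1\}.
\]
This vanishes if and only if $-K_Y\cdot D_i>0$ for all $i$. By the toric Kleiman criterion \cite[Theorem 6.3.13]{cls}, that is equivalent to the ampleness of $-K_Y$.
\end{proof}

\section{Homogeneous One-Parameter Deformations}\label{sec:homdefs}
Let $Y$ be a surface and $R$ primitive. Choose oriented coordinates with $R=[0,1]$, and write $\chi^{[r,s]}=x^ry^s$. A homogeneous coordinate ring of $Y$ is spanned by such monomials. We will deform it by turning some of the factors $y$ into $y-t$, with the Minkowski decomposition prescribing how many.

\subsection{Construction}
The rays $\rho_1,\ldots,\rho_{m+1}$ meet the line of height one in points $(p_j,1)$, where $p_1>\cdots>p_{m+1}$. For $0\leq i\leq m+1$, the cone $\sigma_i$ meets it in an interval $\Delta^i$ whose endpoints are the $p_j$ with $j\in V_i=\{i,i+1\}\cap\{1,\ldots,m+1\}$. We encode decompositions of this subdivision as in \cite[Section 2.1]{ilten}.

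\begin{defn}
An \emph{admissible decomposition} consists of signs $a_i\in\{1,-1\}$ and integers $\lambda_i$, for $0\leq i\leq m+1$, such that for $1\leq j\leq m+1$
\[
\lambda_{j-1}=\lambda_j\ \text{ if }a_{j-1}=a_j,\qquad\quad
\lambda_{j-1}+\lambda_j=p_j\ \text{ if }a_{j-1}\neq a_j.
\]
\end{defn}

These conditions say precisely that we can write $p_j=p_j'+p_j''$ in such a way that, for all $i$ and all $j\in V_i$,
\begin{equation}\label{eqn:split}
p_j''=\lambda_i\ \text{ if }a_i=1,\qquad\quad p_j'=\lambda_i\ \text{ if }a_i=-1.
\end{equation}
The two Minkowski summands of $\Delta^i$ arise by replacing its endpoints $p_j$ by $p_j'$ and by $p_j''$. Both sequences $(p_j')$ and $(p_j'')$ are weakly decreasing, since at each step one of them stays constant while their sum decreases.

Since $Y$ is projective, there is a lattice polygon $P\subset M_\RR$ with inner normal fan $\Sigma$. Let $w_i$ be the vertex with tangent cone $\sigma_i^\vee$. For $m+1<i<l$ we have $-R\in\sigma_i^\vee$, so after dilating $P$ we may assume $w_i-R\in P$ for these $i$. The lower boundary of $P$ is the graph of a convex function $\varphi$. Its edges, from left to right, are the segments $w_{j-1}w_j$ of slope $-p_j$ for $1\leq j\leq m+1$. Write
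\[
\varphi=\alpha+\beta,
\]
where $\alpha$ and $\beta$ are continuous, have slopes $-p_j'$ and $-p_j''$ along the $j$th edge, and $\beta$ vanishes at the left end. Both functions are convex. Along each edge one of them has integer slope by \eqref{eqn:split}. By induction from left to right, both take integer values at the vertices. Consequently,
\begin{equation}\label{eqn:integral}
\text{along each edge, $\alpha$ or $\beta$ is affine with integer coefficients.}
\end{equation}

Consider the rational polytope
\[
Q=\{(r,c,d)\in\RR^3\mid [r,c+d]\in P,\ c\geq\alpha(r),\ d\geq\beta(r)\},
\]
and for $k\geq0$ let $B_k\subset\CC(x,y,t)$ be the $\CC[t]$-span of the products
\[
x^ry^c(y-t)^d,\qquad (r,c,d)\in kQ\cap\ZZ^3.
\]
By convexity $B=\bigoplus_k B_k$ is a graded $\CC[t]$-algebra, and by Gordan's lemma it is finitely generated. We obtain a projective morphism
\[
\pi:X=\proj B\to\spec\CC[t]=\mathbb{A}^1.
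\]
The ring $B$ is also $M$-graded, with $\deg t=\deg y=R$. So the torus of $Y$ acts on $X$, and $\pi$ is equivariant.

\begin{thm}\label{thm:family}
The morphism $\pi$ is flat, and $\pi^{-1}(0)=Y$.
\end{thm}
\begin{proof}
Fix $k\geq1$ and a nonempty column $\{[r,s]\mid s_0\leq s\leq s_1\}$ of $kP\cap M$. Put $c_0=\lceil k\alpha(r/k)\rceil$ and $d_0=\lceil k\beta(r/k)\rceil$. By \eqref{eqn:integral}, one of the two numbers being rounded is an integer, so
\[
c_0+d_0=\lceil k\varphi(r/k)\rceil=s_0.
\]
The lattice points of $kQ$ over the column are given by $c\geq c_0$, $d\geq d_0$ and $c+d\leq s_1$. The span of the corresponding products therefore has the $\CC[t]$-basis
\[
x^ry^{c_0+e}(y-t)^{d_0},\qquad 0\leq e\leq s_1-s_0.
\]
At $t=0$ these become exactly the monomials $x^ry^s$ of the column. Thus $B$ is free over $\CC[t]$, and setting $t=0$ identifies $B/tB$ with the ring $\bigoplus_k\bigoplus_{w\in kP\cap M}\CC\chi^w$, whose $\proj$ is $Y$.
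\end{proof}

We now write down the affine charts of $X$. For $m+1<i<l$ put $a_i=1$ and $\lambda_i=0$. For $0\leq i<l$ and $w\in M$, define
\[
h=1-\frac{t}{y},\qquad
\xi_i=\begin{cases}(-\lambda_i,0)&\text{if }a_i=1,\\ (\lambda_i,1)&\text{if }a_i=-1,\end{cases}
\qquad
\psi_i(w)=\chi^wh^{\langle\xi_i,w\rangle}.
\]
Let $\widetilde A_i$ be the $\CC[t]$-algebra generated by the $\psi_i(w)$ for $w\in\sigma_i^\vee\cap M$, together with $h^{-1}$ if $i>m+1$.

\begin{prop}\label{prop:charts}
The schemes $\spec\widetilde A_i$ form an open cover of $X$, which restricts to the cover of $Y$ by the $\tv(\sigma_i)$.
\end{prop}
\begin{proof}
First let $0\leq i\leq m+1$. The unique point of $Q$ over $w_i$ is a lattice point and defines an element $g_i\in B_1$. The coordinate ring $B_{(g_i)}$ of $\{g_i\neq0\}$ is spanned by the products $x^ry^c(y-t)^d$ whose exponents lie in the tangent cone of $Q$ at that point:
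\[
[r,c+d]\in\sigma_i^\vee,\qquad c+p_j'r\geq0,\qquad d+p_j''r\geq0\qquad(j\in V_i).
\]
Suppose that $a_i=1$, and put $w=[r,c-\lambda_ir]$ and $e=d+\lambda_ir$. The product equals $\psi_i(w)(y-t)^e$, and by \eqref{eqn:split} the conditions become
\[
w+eR\in\sigma_i^\vee,\qquad \langle\nu_j,w\rangle\geq0\quad(j\in V_i),\qquad e\geq0.
\]
Taking $e=0$ shows that $\widetilde A_i\subset B_{(g_i)}$. The conditions also force $w\in\sigma_i^\vee$, because a ray of $\sigma_i$ not indexed by $V_i$ has height at most zero. So $w+kR\in\sigma_i^\vee$ for $0\leq k\leq e$. As $\psi_i(w)y^k=\psi_i(w+kR)$, expanding $(y-t)^e$ gives the reverse inclusion. The case $a_i=-1$ is the same with the roles of $y$ and $y-t$ exchanged.

Now let $i>m+1$. The proof of theorem \ref{thm:family} shows that every lattice point of $kP$ lifts to one of $kQ$. Lift $w_i-R$ to $(r,c,d)\in Q\cap\ZZ^3$. Then $(r,c+1,d)$ and $(r,c,d+1)$ lie in $Q$ and define elements $g_i$ and $g_ih$ of $B_1$. The open set where both are nonzero has coordinate ring $B_{(g_i)}[h^{-1}]$. This is spanned by all $\chi^wh^e$ with $w\in\sigma_i^\vee\cap M$ and $e\in\ZZ$. It equals $\widetilde A_i$, since $h=1-t\chi^{-R}\in\widetilde A_i$.

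At $t=0$ the elements we have inverted become $\chi^{w_i}$, so the $i$th chart meets $Y$ in $\tv(\sigma_i)$. The complement of the union of the charts is closed, torus invariant and disjoint from $Y$. Its image in $\mathbb{A}^1$ is then closed, stable under scaling and does not contain $0$, so it is empty.
\end{proof}

\begin{remark}
The values of $\psi_i$ on the two generators of $\sigma_i^\vee$ are the functions $\widetilde Z_{i,1},\widetilde Z_{i,2}$ of \cite[Section 2.1]{ilten}, so the $\widetilde A_i$ are the rings used there. As $X$ is integral and separated, its charts are glued along their common localizations, which is also the rule used there. Hence $\pi$ is exactly the family of \cite[Theorem 2.1]{ilten}. In particular, it does not depend on $P$.
\end{remark}

\subsection{The Kodaira-Spencer Map}
Recall that if a first-order deformation is trivialized on the members of an affine cover, with transition maps $\id+t\,d_{i,j}$, then its Kodaira-Spencer class is that of the cocycle $(d_{i,j})$.

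\begin{thm}[{\cite[Theorem 2.2]{ilten}}]\label{thm:ks}
The Kodaira-Spencer class of $\pi$ is $[\xi]\in T_Y^1(-R)$, where $\xi_{\sigma_i}=\xi_i$. Explicitly, it is given by the cocycle
\[
d_{i,j}=(a_i\lambda_i-a_j\lambda_j)\,xy^{-1}\frac{\partial}{\partial x}+\frac{a_i-a_j}{2}\,\frac{\partial}{\partial y}.
\]
Its coordinates in the sense of corollary \ref{cor:coordinates} are $c_i=(a_{i-1}-a_i)/2$ for $i\in J$.
\end{thm}
\begin{proof}
Work modulo $t^2$. The $\CC[t]$-algebra map $\theta_i:\chi^w\mapsto\psi_i(w)$ trivializes the $i$th chart, since it is the identity modulo $t$ and $\pi$ is flat. We have
\[
\psi_i(w)=\chi^w(1-t/y)^{\langle\xi_i,w\rangle}\equiv\chi^w-t\langle\xi_i,w\rangle\chi^{w-R}.
\]
So on the torus $\theta_i=\id-t\partial_{\xi_i}$, and $\theta_j^{-1}\theta_i=\id+t\partial_{\xi_j-\xi_i}$. This is the stated cocycle. For $i\in J$, the difference $\xi_i-\xi_{i-1}$ is zero if $a_{i-1}=a_i$. Otherwise it is $a_{i-1}(\lambda_{i-1}+\lambda_i,1)=a_{i-1}\nu_i$.
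\end{proof}

For $i\in J$ the number $p_i$ is an integer. Taking $(a_j,\lambda_j)=(1,0)$ for $0\leq j<i$ and $(a_j,\lambda_j)=(-1,p_i)$ for $i\leq j\leq m+1$ therefore gives an admissible decomposition. Let $\pi(i)$ be its family.

\begin{cor}[{\cite[Corollary 2.4]{ilten}}]\label{cor:basis}
The Kodaira-Spencer classes of the $\pi(i)$, $i\in J$, are a basis of $T_Y^1(-R)$. As $R$ varies, they give a basis of $T_Y^1$.
\end{cor}
\begin{proof}
By theorem \ref{thm:ks}, the class of $\pi(i)$ is the $i$th standard basis vector of $\CC^J$.
\end{proof}

\begin{ex}
Let $\kappa,\mu\geq1$. The rays through $(1,\kappa)$, $(0,1)$, $(-1,\mu)$ and $(0,-1)$ define the Hirzebruch surface $\mathcal{F}_{\kappa+\mu}$, and $J=\{2\}$. Take for $P$ the trapezoid with vertices $[-\kappa,1]$, $[0,0]$, $[1,0]$ and $[1+\mu,1]$. For $\pi(2)$ we find $\alpha(r)=\max\{0,-r/\kappa\}$ and $\beta(r)=\max\{0,(r-1)/\mu\}$, so $Q$ is given by
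\[
c,d\geq0,\qquad c+d\leq1,\qquad -\kappa c\leq r\leq1+\mu d.
\]
The ring $B$ is generated in degree one by
\[
1,\quad x,\qquad x^ry\quad(-\kappa\leq r\leq1),\qquad x^r(y-t)\quad(0\leq r\leq1+\mu).
\]
For $t\neq0$ the generators $1$ and $x$ are linear combinations of the others, which parametrize the rational normal scroll of type $(\kappa+1,\mu+1)$. Thus $\pi(2)$ is the classical deformation of $\mathcal{F}_{\kappa+\mu}$ to $\mathcal{F}_{|\kappa-\mu|}$.
\end{ex}

\end{document}
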